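\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\pa}{\partial}
\newcommand{\bt}{\boldsymbol{t}}

\begin{document}
\title[Rational L\"owner equations and reductions]{Rational L\"owner
equations and finite variable reductions of dispersionless hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all local holomorphic solutions of the dKP and dToda
hierarchies that depend on the times through finitely many functions,
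with no assumption of diagonal form or genericity. They correspond
bijectively to L\"owner chains driven by rational vector fields. We also
classify the immersed reductions by conformal welding data and solve
them by a contour integral formula, including at points where
characteristic velocities collide.
\end{abstract}
\maketitle

\section{Introduction}

A family of conformal maps onto domains with a growing slit moves along
a vector field with one simple pole. This is the content of the L\"owner
equation \cite{Lo}, whose radial and chordal forms are
\begin{align}\label{intro1}
\frac{\pa \mL}{\pa\lambda}=\frac{w+\sigma}{w-\sigma}\,
w\frac{\pa \mL}{\pa w}\,\frac{\pa\phi}{\pa\lambda},\hspace{1cm}
\frac{\pa \mL}{\pa\lambda}=\frac{1}{w-\sigma}\,
\frac{\pa \mL}{\pa w}\,\frac{\pa u}{\pa\lambda}.
\end{align}
Here $\mL=e^{\phi}w+O(1)$ in the first case and $\mL=w+u/w+\ldots$ in
the second, and $\sigma(\lambda)$ is mapped to the tip of the slit.

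Gibbons and Tsarev \cite{GT1,GT2} found the chordal equation in their
study of reductions of the dispersionless KP (dKP) hierarchy. Takebe,
Teo and Zabrodin \cite{TTZ} proved that the equations \eqref{intro1} are
necessary and sufficient for a one-variable reduction of the
dispersionless Toda (dToda) and dKP hierarchies respectively, at points
where certain derivatives do not vanish. Reductions to $N$ variables
were developed further in \cite{GMM,TT2,CLR,ATZ}. These works take the
reduced system to be diagonal, with distinct characteristic velocities.
A reduction is then a system of $N$ equations \eqref{intro1}, compatible
by virtue of the Gibbons--Tsarev equations. For dKP, diagonalizability
of reductions goes back to \cite{GT1}. Recently Arsie, Lorenzoni,
Perletti and van Gemst \cite{ALPG} proved that dKP has no
non-diagonalizable reductions associated with regular $F$-manifolds,
which have constant Jordan type. This theory does not describe a
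reduction at a point where velocities collide, or where the rank of the
dependence on the times drops. Both happen in very simple examples.

Our main result covers all these cases at once. Let $L(w;\bt)$ be the
Lax function of a germ of holomorphic solution of either hierarchy, let
$x$ be the space variable, and let $\theta=\pa_w$ for dKP and
$\theta=w\pa_w$ for dToda. \emph{Then $L$ depends on the times through
$N$ functions if and only if on the $x$-axis it obeys an equation}
\begin{align}\label{intro2}
\frac{\pa L}{\pa x}=\frac{P(w,x)}{Q(w,x)}\,\theta L,
\end{align}
\emph{with polynomials $P,Q$ in $w$ of degree at most $N$. Every
suitably normalized equation \eqref{intro2} with holomorphic
coefficients, with any initial value, comes from exactly one such
solution.} The zeros of $Q$ may be multiple, may collide, and may meet
the zeros of $P$. The precise statements are Propositions \ref{nec} and
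\ref{suf}. Proposition \ref{diag} shows that for both hierarchies the
diagonal form holds automatically on a dense open set. For dKP this
gives another proof of the facts just quoted from \cite{GT1,ALPG}.

Section 5 gives the geometric meaning of reductions. \emph{The immersed
$N$-variable reductions through a given Lax function correspond
bijectively to finite collections of cyclic groups $\Gamma_j$ of germs
of conformal maps, fixing distinct points, with
$\sum(|\Gamma_j|-1)=N$} (Proposition \ref{class}). The reduction is
recovered from the groups by regluing discs in the Riemann sphere, and
all its solutions of full rank are given by one contour integral formula
(Proposition \ref{hodo}). Corollary \ref{crit} decides which solutions
lie in an immersed reduction; not all do.

The regluing extends the slit construction of \cite{GT2}. A relation
between Gibbons--Tsarev systems and deformations of complex structures
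was also found by Odesskii \cite{Od}. Our hodograph formula follows the
method of Tsarev \cite{Ts} and the $S$-function technique of
\cite{Kr,YG,GMM}. For general integrable systems whose Jordan type
varies, Arsie and Lorenzoni \cite{AL} obtained the existence of a
hodograph representation from the Cauchy--Kovalevskaya theorem; here the
representation is explicit.

Our existence and classification results are local and holomorphic. For
solutions of finite smoothness we prove only the necessary conditions
(Remark \ref{smooth}).

\section{L\"owner equations}

\subsection{Lax functions}
The following notation lets us treat both cases together. In the
\emph{chordal case} put
$$X=\C,\quad y=w,\quad A=\C[w],\quad \hat A=\C((w^{-1})),\quad
V=w^{-1}\C[[w^{-1}]].$$
A \emph{Lax function} is a formal series
$L=w+\sum_{n\ge1}u_{n+1}w^{-n}$. In the \emph{radial case} put
\begin{gather*}
X=\C\setminus\{0\},\quad y=\log w,\quad A=\C[w,w^{-1}],\quad
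\hat A=\C((w^{-1}))\oplus\C((w)),\\
V=\{(R,\tilde R)\in\C[[w^{-1}]]\oplus\C[[w]]\;:\;
R(\infty)+\tilde R(0)=0\}.
\end{gather*}
A Lax function is now a pair $L=(\mL,\tilde\mL)\in\hat A$ with
$$\mL=rw+\sum_{n\ge0}u_{n+1}w^{-n},\qquad
\tilde\mL^{-1}=rw^{-1}+\sum_{n\ge0}\tilde u_{n+1}w^n,\qquad r\ne0.$$

In both cases $\theta=\pa/\pa y$, and the points of $\PP^1\setminus X$
are called \emph{punctures}. We regard a rational function as an element
of the ring $\hat A$ by expanding it at the punctures. Then
$\hat A=A\oplus V$, and we write $f=f_++f_-$ accordingly. The space
$V\cong\hat A/A$ is an $A$-module under
$$f*R=(fR)_-.$$

A family of Lax functions over a manifold $M$ is holomorphic (or $C^2$)
if all its coefficients are holomorphic (or $C^2$) on $M$. A tangent
vector $Y$ has the \emph{velocity}
$$R_Y=YL/\theta L\in V.$$
The operators $D_Y=Y-R_Y\theta$ annihilate $L$. Since $\theta L$ is
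invertible in $\hat A$, they satisfy $[D_Y,D_Z]=D_{[Y,Z]}$, that is,
\begin{align}\label{flat}
YR_Z-ZR_Y-R_{[Y,Z]}=R_Y\,\theta R_Z-R_Z\,\theta R_Y.
\end{align}

For given $R(w,x)\in V$, the equation $\pa_xL=R\,\theta L$ is a
triangular linear system for the coefficients of $L$, and it preserves
the form of a Lax function. So it has a unique solution with a given
initial value on any disc where the coefficients of $R$ are holomorphic.
The same holds with holomorphic parameters.

\subsection{Rational L\"owner equations}
By a \emph{denominator} we mean a monic polynomial $Q(w)$ with all its
zeros in $X$. Put
$$V_Q=\{R\in V\;:\;QR\in A\}.$$
This is the space of rational functions in $V$ whose poles are bounded
by the zeros of $Q$. The map $R\mapsto QR$ is an isomorphism of modules
$V_Q\cong A/QA$, with inverse $P\mapsto(P/Q)_-$. In particular
$\dim V_Q=\deg Q$. For $Q=w-\sigma$ the space $V_Q$ is spanned by
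$$K(w,\sigma)=\frac1{w-\sigma}\quad\text{(chordal)},\qquad
K(w,\sigma)=\frac12\,\frac{w+\sigma}{w-\sigma}\quad\text{(radial)},$$
and $f*K(w,\sigma)=f(\sigma)K(w,\sigma)$. Equations \eqref{intro1} say
that the velocity is a multiple of $K(w,\sigma)$.

The next lemma is a form of Kronecker's theorem on Hankel matrices.

\begin{lemma}\label{kron}
Every finite-dimensional submodule of $V$ is $V_Q$ for a unique
denominator $Q$. In particular, $\dim(A*R)=N<\infty$ if and only if $R$
is a rational function with $N$ poles, counted with multiplicity.
\end{lemma}
\begin{proof}
The annihilator of the submodule is a nonzero ideal of $A$, so it is
generated by a denominator $Q$. The submodule lies in $V_Q\cong A/QA$,
and every proper submodule of $A/QA$ has a larger annihilator.
\end{proof}

We write $\deg R=\dim(A*R)$. A germ of holomorphic family $L(w,x)$ at
$x=0\in\C$ is a \emph{rational L\"owner chain of degree $N$} if its
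velocity $R=R_{\pa_x}$ has $\deg R\le N$ for all small $x$, and $N$ is
the least such number. The following version of Fatou's lemma shows that
the poles cannot escape to a puncture as $x\to0$.

\begin{lemma}\label{fatou}
For such a chain $R=P/Q$, where $Q$ is a denominator of degree $N$, the
polynomials $P,Q$ have coefficients holomorphic at $x=0$, and
$\deg R=N$ for small $x\neq0$.
\end{lemma}
\begin{proof}
Let $\mO$ be the ring of holomorphic germs at $x=0$. Consider the matrix
of coefficients of $R,\,w*R,\ldots,w^N*R$. All its minors of size $N+1$
vanish identically, while some minor of size $N$ of the first $N$
vectors does not. This gives $\deg R=N$ for small $x\ne0$. It also shows
that these vectors span, over the field of fractions of $\mO$, a space
$T$ of dimension $N$ stable under $w$. In the radial case $w$ acts
injectively, so $T$ is stable under $w^{-1}$ too.

Let $T_0\subset T$ consist of the elements with coefficients in $\mO$.
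Choosing $N$ coefficients that separate the points of $T$ embeds $T_0$
in $\mO^N$, so $T_0$ is free of rank $N$. It is stable under $w$, and
under $w^{-1}$ in the radial case. Hence the characteristic polynomial
$Q$ of $w$ on $T_0$ has coefficients in $\mO$, and in the radial case
$Q(0)$ is a unit. By the Cayley--Hamilton theorem $Q*R=0$, so
$P=QR\in A$. As $R$ has no pole at a puncture, $P$ is a polynomial of
degree at most $N$.
\end{proof}

Conversely, any such $P,Q$ with $P/Q\in V$, together with any initial
Lax function $L_0$, define a chain by \eqref{intro2}. Thus a chain of
degree $N$ is given by $L_0$ and $2N$ holomorphic functions of $x$,
subject only to $P$ and $Q$ being coprime for generic $x$.

\section{Dispersionless hierarchies}

\subsection{Lax equations}
The dKP hierarchy belongs to the chordal case. Its times are $t_n$,
$n\ge1$, with $x=t_1$, and $\mB_n=(L^n)_+$. The dToda hierarchy belongs
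to the radial case. Its times are $t_n$, $n\in\Z$, with $x=t_0$, and
$$\mB_n=(\mL^n,0)_+,\qquad \mB_{-n}=(0,\tilde\mL^{-n})_+\quad(n\ge1),
\qquad \mB_0=\log w.$$
Thus $\mB_n=(\mL^n)_{>0}+\frac12(\mL^n)_0$ for $n\ge1$, as in
\cite{TTZ}. With $\pa_n=\pa/\pa t_n$, both hierarchies read
\begin{align}\label{lax}
\pa_nL=\{\mB_n,L\},\hspace{1cm}
\{f,g\}=\theta f\,\pa_xg-\pa_xf\,\theta g.
\end{align}
The flows commute \cite{TT1}. Hence every family $L(w,x)$ extends
uniquely to a solution whose coefficients are formal power series in the
times. We call $L(w,x)$ its \emph{Cauchy datum}.

A solution is \emph{holomorphic} if, for each finite set $J$ of times
containing $x$, all its coefficients converge in a common polydisc when
the other times are set to zero. Other functions of $\bt$ are understood
in the same way, and in proofs we fix $J$. A holomorphic solution is an
\emph{$N$-variable solution} if
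$$L(w;\bt)=\Lambda(w,\lambda(\bt)),$$
where $\Lambda$ is a holomorphic family near $0\in\C^N$ and
$\lambda(\bt)$ is holomorphic with $\lambda(0)=0$. Nothing else is
assumed about $\Lambda$ or $\lambda$.

\subsection{The equations for velocities}
Put $\xi_n=\theta\mB_n$. Their leading terms show that the $\xi_n$ form
a basis of $A$. Let $I_N=\{1,\ldots,N\}$ for dKP and
$I_N=\{0,\ldots,N-1\}$ for dToda; these index the \emph{first $N$
times}. The $\xi_n$ with $n\in I_N$ form a basis of the polynomials of
degree less than $N$. Write $R_n=R_{\pa_n}$ and $R=R_{\pa_x}$.

\begin{lemma}\label{vel}
For any family, $\pa_x\mB_n=(\xi_nR)_+$. Equation \eqref{lax} is
equivalent to
\begin{align}\label{lax2}
R_n=\xi_n*R.
\end{align}
\end{lemma}
\begin{proof}
The case $n=0$ is trivial. Otherwise $\mB_n=G_+$, where $G$ is one of
the powers displayed above, and
$$\pa_xG=R\,\theta G=\xi_nR+R\,\theta(G_-).$$
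The last term vanishes at the punctures, so it lies in $V$. This proves
the first claim. The second follows from
$\{\mB_n,L\}=(\xi_nR-\pa_x\mB_n)\,\theta L$.
\end{proof}

\section{Finite variable reductions of dispersionless hierarchies}

\subsection{Classification of solutions}

\begin{proposition}\label{nec}
For an $N$-variable solution of the dKP or dToda hierarchy,
$\deg R\le N$ at every point near $\bt=0$. In particular its Cauchy
datum is a rational L\"owner chain of degree at most $N$.
\end{proposition}
\begin{proof}
At each point the $N+1$ vectors $R_n$, $n\in I_{N+1}$, are linearly
dependent. By \eqref{lax2}, a nonzero polynomial of degree at most $N$
annihilates $R$.
\end{proof}

The converse holds without any further condition.

\begin{proposition}\label{suf}
Let $L(w,x)$ be a rational L\"owner chain of degree $N\ge1$. The
solution of the hierarchy with this Cauchy datum is holomorphic and is
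an $N$-variable solution. More precisely:
\begin{itemize}
\item[(i)] There is a denominator $Q(w;\bt)$ of degree $N$, holomorphic
in $\bt$, with $QR\in A$.
\item[(ii)] Let $\Lambda(w,\lambda)$, $Q(w,\lambda)$ and
$\xi_n(w,\lambda)$ be the restrictions of $L$, $Q$ and $\xi_n$ to the
first $N$ times, denoted by $\lambda=(\lambda_n)_{n\in I_N}$. Then
$L(w;\bt)=\Lambda(w,\lambda(\bt))$, where $\lambda(\bt)$ is defined by
\begin{align}\label{hod1}
\sum_n t_n\,\xi_n(w,\lambda)\equiv
\sum_{n\in I_N}\lambda_n\,\xi_n(w,\lambda)\pmod{Q(w,\lambda)}.
\end{align}
\end{itemize}
\end{proposition}

\begin{proof}
We prove convergence and (i) by induction on the finite set $J$. For
$J=\{x\}$ they hold by Lemma \ref{fatou}. Assume them for $J$ and add a
time $t=t_n$. Write $\mB=\mB_n$ and $\xi=\xi_n$. The coefficients of $L$
are formal series in $t$ whose coefficients are holomorphic germs in the
times of $J$, and we compute in this ring. Substituting
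$R_n=\xi R-\pa_x\mB$ in \eqref{flat} gives the Riccati equation
\begin{align}\label{ric}
\pa_tR=\{\mB,R\}+2(\pa_x\xi)R-(\theta\xi)R^2-\pa_x^2\mB.
\end{align}
Extend $Q$ to a formal series in $t$ by the equation
\begin{align}\label{Qt}
\pa_tQ=\{\mB,Q\}+(\theta\xi)P+gQ,\hspace{1cm}P=(QR)_+.
\end{align}
Here $g$ is the unique polynomial (Laurent polynomial in the radial
case) that makes the right hand side a polynomial of degree less than
$N$. It exists because $Q$ is monic and, in the radial case, its
constant term is invertible. Equation \eqref{Qt} determines $Q$ order by
order in $t$.

Put $E=(QR)_-=QR-P$. From \eqref{ric} and \eqref{Qt},
\begin{align}\label{QR}
\pa_t(QR)=\{\mB,QR\}+(g+2\pa_x\xi)QR-(\theta\xi)RE-Q\,\pa_x^2\mB.
\end{align}
Projecting to $V$, we get the linear homogeneous equation
$$\pa_tE=\bigl(\{\mB,E\}+(g+2\pa_x\xi-R\,\theta\xi)E\bigr)_-.$$
Since $E=0$ at $t=0$, it vanishes to all orders. Thus $R=P/Q$ with
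$\deg P\le N$, and \eqref{QR} becomes
\begin{align}\label{Pt}
\pa_tP=\{\mB,P\}+(g+2\pa_x\xi)P-Q\,\pa_x^2\mB.
\end{align}
Moreover, by Lemma \ref{vel},
\begin{align}\label{Lt}
\pa_x\mB=(\xi P/Q)_+,\hspace{1cm}\pa_tL=(\xi P/Q)_-\,\theta L.
\end{align}

Let $U$ be the finite list made of the coefficients of $P$ and $Q$ and
the first $|n|+1$ coefficients of $L$ (of $\mL$ and $\tilde\mL^{-1}$ in
the radial case). It determines $\mB$. By the first equation in
\eqref{Lt}, $\pa_x^2\mB$ is a function of $U$ and $\pa_xU$. The second
equation is triangular. Hence \eqref{Qt}, \eqref{Pt} and \eqref{Lt}
yield a closed system
$$\pa_tU=\Phi(U,\pa_xU)$$
with $\Phi$ holomorphic near the initial values. By the
Cauchy--Kovalevskaya theorem its unique formal solution $U$ converges.
The second equation in \eqref{Lt} is now a triangular linear system with
coefficients holomorphic in a fixed polydisc. So all coefficients of $L$
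converge in a common polydisc, and the induction is complete.

To prove (ii), let $J$ contain the first $N$ times. The set where
$\deg R=N$ is open, and it contains the small nonzero points of the
$x$-axis. On this set, by \eqref{lax2}, the velocities fill $V_Q$ and
the kernel of $dL$ is
$$\Pi=\Bigl\{\tau\;:\;\sum_n\tau_n\xi_n\in QA\Bigr\}.$$
Choose $N$ coefficients of $L$ with independent differentials. The other
coefficients are locally functions of these, so $L$ is locally a
submersion followed by an immersion. The image of $dL$ is therefore
constant along the fibres. Hence $V_Q$, and with it $Q$, is constant
along the fibres. So are the $\xi_n$, which depend only on $L$. Thus the
tangent space $\Pi$ of a fibre is the same at all its points, and the
fibre is an open piece of an affine subspace parallel to $\Pi$.

For $m\notin I_N$ write $\xi_m\equiv\sum_{n\in I_N}c_{mn}\xi_n$ modulo
$Q$. The functions $c_{mn}(\lambda)$ are holomorphic, and \eqref{hod1}
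reads
$$t_n=\lambda_n-\sum_{m\notin I_N}c_{mn}(\lambda)\,t_m,\qquad n\in I_N.$$
This makes $\lambda$ and the $t_m$, $m\notin I_N$, a coordinate system
near $\bt=0$. Holding $\lambda$ fixed, we move in the affine subspace
through the point $\lambda$ parallel to $\Pi$. Therefore
$L(w;\bt)=\Lambda(w,\lambda)$ when $\lambda$ is near a small nonzero
point of the $x$-axis and the $t_m$ are small. By the identity theorem
this holds in a neighbourhood of $\bt=0$.
\end{proof}

A chain of degree $0$ is constant and gives a constant solution. So
restriction to the $x$-axis is a bijection from the solutions that
depend on $N$ variables, and on no fewer, onto the rational L\"owner
chains of degree $N$.

\subsection{The diagonal form}
On a real manifold we allow complex tangent vectors.

\begin{proposition}\label{diag}
Let $L$ be a holomorphic or $C^2$ family whose velocities at each point
fill a submodule $V_Q$ of fixed dimension $N$. Then $Q$ is holomorphic
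or $C^1$ respectively. On a dense open set its zeros
$\sigma_1,\ldots,\sigma_N$ are simple and
$$R_Y=\sum_{i=1}^NK(w,\sigma_i)\,\alpha_i(Y),$$
where the one-forms $\alpha_i$ are independent and
$\alpha_i\wedge d\alpha_i=0$.
\end{proposition}
\begin{proof}
Near a given point choose a vector field $Y$ for which $R_Y$ generates
$V_Q$. The coefficients of $Q$ are found from $Q*R_Y=0$ by Cramer's
rule, which gives their regularity.

Put $P_Y=QR_Y$. For commuting fields $Y,Z$, equation \eqref{flat}
becomes
\begin{align}\label{flat2}
Q\,(YP_Z-ZP_Y)=P_Y(\theta P_Z-ZQ)-P_Z(\theta P_Y-YQ).
\end{align}
On a dense open set the multiplicities of the zeros of $Q$ are locally
constant, and the zeros are $C^1$ functions. Suppose that one of them,
$\sigma$, is multiple. Differentiating $Q|_{w=\sigma}=0$ gives
$(YQ)|_{w=\sigma}=0$ for every $Y$. Then \eqref{flat2} gives
$P_Y\theta P_Z=P_Z\theta P_Y$ at $w=\sigma$ for all $Y,Z$. This is
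impossible: the $P_Y$ fill $A/QA$, so $(P_Y,\theta P_Y)|_{w=\sigma}$
takes every value in $\C^2$.

The formula for $R_Y$ is now its expansion in a basis of $V_Q$. Let
$Y,Z$ be vector fields in the kernel of $\alpha_i$. Then $R_Y$ and $R_Z$
have no pole at $\sigma_i$, and by \eqref{flat} neither has $R_{[Y,Z]}$.
So the kernel of $\alpha_i$ is involutive.
\end{proof}

\begin{remark}\label{smooth}
Consider an $N$-variable solution on a space of finitely many times that
includes the first $N+1$. The proof of Proposition \ref{nec} uses only
first derivatives, so it also applies to $C^2$ solutions with real
times, or with $t_{-n}=-\bar t_n$. On a dense open set $\deg R$ is
locally constant, and there Proposition \ref{diag} applies. If the
solution is holomorphic, or the $\alpha_i$ are real, the Frobenius
theorem gives $\alpha_i=c_i\,d\lambda_i$. Then $L$ is a function of the
$\lambda_i$, and
$$\frac{\pa L}{\pa\lambda_i}=c_i\,K(w,\sigma_i)\,\theta L,\hspace{1cm}
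\frac{\pa\lambda_i}{\pa t_n}=\xi_n(\sigma_i)\frac{\pa\lambda_i}{\pa x}.$$
These are the equations of \cite{TTZ} for $N=1$, and those of
\cite{CLR,ATZ} in general.
\end{remark}

\section{Conformal welding and reductions of dispersionless hierarchies}

An \emph{immersed reduction} of dimension $N$ through a Lax function
$L_0$ is a germ of holomorphic family $\Lambda(w,\lambda)$ at
$0\in\C^N$, with $\Lambda(w,0)=L_0$, such that $Y\mapsto R_Y$ maps each
tangent space isomorphically onto a submodule $V_Q$. By Lemmas
\ref{kron} and \ref{vel}, this says exactly that $\Lambda$ is an
immersion and that every Lax equation restricts to a system of
hydrodynamic type for $\lambda$. We identify reductions that differ by a
biholomorphic change of $\lambda$. If an $N$-variable solution has
$\deg R=N$ at $\bt=0$, then the family $\Lambda$ of Proposition
\ref{suf} is an immersed reduction.

\subsection{Welding data}
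A \emph{welding datum} $\Gamma$ of degree $N$ consists of distinct
points $\sigma_1,\ldots,\sigma_k\in X$ and, for each $j$, a cyclic group
$\Gamma_j$ of order $m_j+1\ge2$ of germs of conformal maps fixing
$\sigma_j$, with $\sum m_j=N$.

A finite group of germs is linearized by averaging. So there is a local
coordinate $\zeta_j$, vanishing at $\sigma_j$, in which $\Gamma_j$ acts
by roots of unity. Put $f_j=\zeta_j^{m_j+1}$. Any germ $f$ whose
derivative has a zero of order $m\ge1$ has a \emph{deck group}
$\{\gamma:f\circ\gamma=f\}$, which is cyclic of order $m+1$. This group
determines $f$ up to composition on the left with an invertible germ.

A \emph{first integral} of a family is a holomorphic function
$F(w,\lambda)$ with $YF=R_Y\,\theta F$ for all $Y$.

\begin{proposition}\label{datum}
Let $\Lambda$ be an immersed reduction, and let
$Q(w,0)=\prod_j(w-\sigma_j)^{m_j}$. Near each point $(\sigma_j,0)$ there
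is a first integral $F_j$ with $dF_j\ne0$, and $\theta F_j/Q$ is a unit.
The deck groups of the germs $F_j(w,0)$ form a welding datum of degree
$N$, which depends only on the reduction.
\end{proposition}
\begin{proof}
Define a holomorphic one-form on the $(w,\lambda)$-space by
$$\omega=Q\,dy+P,\hspace{1cm}P(Y)=QR_Y.$$
Where $Q\ne0$ its kernel is spanned by the $D_Y$. So
$\omega\wedge d\omega=0$ by \eqref{flat}. The velocities fill $V_Q$,
hence some $QR_Y$ is nonzero at $\sigma_j$. Thus $\omega$ does not
vanish at $(\sigma_j,0)$. By the Frobenius theorem there is an $F_j$
such that $dF_j$ is a unit times $\omega$, and it is unique up to
composition on the left with an invertible germ. All the claims follow.
\end{proof}

\subsection{Reductions from welding data}
We now start from $L_0$ and a welding datum $\Gamma$. For
$a=(a_{jl})\in\C^N$ put
$$W_j(\zeta,a)=\zeta^{m_j+1}+\sum_{l=0}^{m_j-1}a_{jl}\zeta^l.$$
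Choose $\varepsilon>0$ so that the discs $|\zeta_j|<4\varepsilon$ are
disjoint subsets of $X$. Take a sphere with coordinate $v$ and let
$\Omega$ be the complement of the discs $|\zeta_j(v)|\le\varepsilon$.
For small $a$, attach to $\Omega$ the discs
$\Delta_j=\{|\zeta|<3\varepsilon\}$ by the identifications
\begin{align}\label{glue}
\zeta_j(v)=W_j(\zeta,a)^{1/(m_j+1)},\hspace{1cm}|\zeta|>\varepsilon/2,
\end{align}
using the branch close to $\zeta$. We obtain a holomorphic family of
compact Riemann surfaces $\Sigma_a$ of genus zero, with
$\Sigma_0=\PP^1$. Decreasing $\varepsilon$ does not change $\Sigma_a$
for small $a$.

By the Fischer--Grauert theorem \cite{FG}, a proper holomorphic
submersion with mutually isomorphic fibres is locally trivial. So
$\Sigma_a$ has a global coordinate $w$, holomorphic in $a$ and equal to
$v$ for $a=0$. We fix it by a M\"obius transformation. In the chordal
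case we require $v=w+O(w^{-1})$ at $\infty$. In the radial case we
require $v=cw+O(1)$ at $\infty$ and $v=c^{-1}w+O(w^2)$ at $0$, with $c$
near $1$. Then the formal composition
\begin{align}\label{LG}
\Lambda^\Gamma(w,a)=L_0(v(w,a))
\end{align}
is a holomorphic family of Lax functions.

\begin{lemma}\label{exist}
$\Lambda^\Gamma$ is an immersed reduction with welding datum $\Gamma$.
\end{lemma}
\begin{proof}
Let $F_j(w,a)$ be the function $W_j$ on $\Delta_j$, written in the
coordinate $w$. On the overlap with $\Omega$ we have $F_j=f_j(v)$. Hence
the expressions
$$Yv/\theta v\quad\text{on }\Omega,\hspace{1cm}
YF_j/\theta F_j\quad\text{on }\Delta_j,$$
with derivatives along $Y$ taken at fixed $w$, define one rational
function. By \eqref{LG} it is $R_Y$. It lies in $V_Q$, where $Q$ is the
denominator whose zeros are the $N$ critical points of the $F_j$.

If $R_Y=0$, then $YF_j=0$, that is,
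$$\sum_l(Ya_{jl})\,\zeta^l+(\pa_\zeta W_j)\,Y\zeta=0
\quad\text{on }\Delta_j.$$
The sum has degree less than $m_j$, while $\pa_\zeta W_j$ has $m_j$
zeros in $\Delta_j$. So $Y=0$. By dimension, the velocities fill $V_Q$.
Finally, $F_j$ is a first integral with $dF_j\ne0$ and $F_j(w,0)=f_j$.
\end{proof}

The family $\Lambda^\Gamma$ has the following universal property.

\begin{lemma}\label{univ}
Let $L(w,\lambda)$ be a holomorphic family with any finite number of
parameters and $L(w,0)=L_0$. Suppose that its velocities are rational in
$w$ and holomorphic in $(w,\lambda)$ near every point $(w_0,0)$ with
$w_0\in\PP^1\setminus\{\sigma_1,\ldots,\sigma_k\}$. Suppose also that
near each $(\sigma_j,0)$ there is a first integral $F_j$ with
$F_j(w,0)=f_j$. Then $L(w,\lambda)=\Lambda^\Gamma(w,a(\lambda))$ for a
holomorphic map $a$ with $a(0)=0$.
\end{lemma}
\begin{proof}
The polynomial $W_j$ is a versal deformation of $\zeta^{m_j+1}$
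\cite[\S8]{AGV}. This means that there are holomorphic germs
$\hat\zeta_j(w,\lambda)$ and $a_{jl}(\lambda)$ such that
$$F_j=W_j(\hat\zeta_j(w,\lambda),a(\lambda)),\qquad
\hat\zeta_j(w,0)=\zeta_j(w),\qquad a(0)=0.$$
Take $\varepsilon$ so small that they are defined for
$|\zeta_j|<4\varepsilon$ and small $\lambda$.

Outside the discs $|\zeta_j(w)|<3\varepsilon/2$, the fields $D_Y$ are
holomorphic for small $\lambda$ and span an integrable distribution.
Following its leaves back to $\lambda=0$ gives a first integral
$v(w,\lambda)$ there, with values in $\PP^1$ and $v(w,0)=w$. Since
$R_Y\in V$, it has the normalization prescribed above at the punctures.
A first integral is determined by its value at $\lambda=0$. Hence
$L=L_0(v)$, and $F_j=f_j(v)$ near the circle
$|\zeta_j(w)|=2\varepsilon$.

It follows that $v$ and $\hat\zeta_j$ are related by \eqref{glue} near
that circle. Using $v$ outside the circles and $\hat\zeta_j$ inside, we
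get a holomorphic map $\PP^1\to\Sigma_{a(\lambda)}$. It is continuous in
$\lambda$ and is the identity for $\lambda=0$, so it has degree one.
Thus $w$ is the normalized coordinate on $\Sigma_{a(\lambda)}$, and the
lemma follows from \eqref{LG}.
\end{proof}

\begin{proposition}\label{class}
For every Lax function $L_0$, the map $\Gamma\mapsto\Lambda^\Gamma$ is a
bijection from the welding data of degree $N$ onto the immersed
reductions of dimension $N$ through $L_0$.
\end{proposition}
\begin{proof}
By Lemma \ref{exist}, $\Gamma$ is recovered from $\Lambda^\Gamma$.
Conversely, let $\Lambda$ be an immersed reduction with datum $\Gamma$.
In Proposition \ref{datum} we may choose $F_j$ with $F_j(w,0)=f_j$, for
any choice of the coordinates $\zeta_j$. Lemma \ref{univ} gives
$\Lambda=\Lambda^\Gamma(w,a(\lambda))$. Since $\Lambda$ is an immersion
and the dimensions agree, $a$ is locally biholomorphic.
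\end{proof}

\begin{remark}
In the coordinates $a$, the tangent space is the sum of the Jacobian
rings $\C[\zeta]/(\pa_\zeta W_j)$, and the critical values of the $W_j$
are Riemann invariants wherever the critical points are simple. At $a=0$
multiplication by $w$ has Jordan blocks of sizes $m_1,\ldots,m_k$. So
every Jordan type with one block for each eigenvalue occurs at a point,
although by Proposition \ref{diag} no nontrivial block persists on an
open set. If all $m_j=1$, the datum is a set of $N$ involutions. When
$L_0$ is a slit map with simple critical points at the $\sigma_j$ and
$\Lambda$ is holomorphic there, they exchange the two sides of each
slit.
\end{remark}

\begin{corollary}\label{crit}
A rational L\"owner chain has the form $\Lambda(w,\lambda(x))$, with
$\Lambda$ an immersed reduction of some dimension and $\lambda$
holomorphic, $\lambda(0)=0$, if and only if near every point
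$(\sigma,0)$, $\sigma\in X$, it has a first integral $F$ with $F(w,0)$
nonconstant.
\end{corollary}
\begin{proof}
For necessity, pull back the first integrals $F_j$ and $v$ of $\Lambda$.
For sufficiency, note that $R=\pa_xF/\theta F$ is holomorphic at
$(\sigma,0)$ if $\theta F(\sigma,0)\ne0$. So it is enough to consider
the finitely many zeros of $Q(w,0)$ at which the given $F(w,0)$ is
critical. Its deck groups at these points form a welding datum, and
Lemma \ref{univ} applies.
\end{proof}

\subsection{The general solution}
Let $\Lambda$ be an immersed reduction with datum $\Gamma$ and first
integrals $F_j$ and $v$, normalized by $F_j(w,0)=f_j$ and $v(w,0)=w$.
For holomorphic germs $s=(s_1,\ldots,s_k)$ at the points $\sigma_j$,
take small circles $C_j$ around these points and put, for small
$\lambda$,
\begin{align}\label{Bs}
\mB^s(w,\lambda)=\frac1{2\pi i}\sum_{j=1}^k\oint_{C_j}
\frac{s_j(v(w',\lambda))}{w'-w}\,dw',
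\end{align}
where $w$ lies inside one of the circles.

\begin{proposition}\label{hodo}
Let each $s_j$ have a zero of order exactly $m_j+2$ at $\sigma_j$. Then
the hodograph relation
\begin{align}\label{hod2}
\sum_nt_n\,\xi_n(w,\lambda)+\theta\mB^s(w,\lambda)\equiv0
\pmod{Q(w,\lambda)},
\end{align}
imposed inside each circle, defines a holomorphic $\lambda(\bt)$ with
$\lambda(0)=0$. The function $\Lambda(w,\lambda(\bt))$ is a solution of
the hierarchy with $\deg R=N$ at $\bt=0$.

Conversely, every $N$-variable solution with $\deg R=N$ at $\bt=0$ is
obtained in this way. For a fixed $\Lambda$, two choices of $s$ give the
same solution if and only if their difference is $\Gamma_j$-invariant
for each $j$.
\end{proposition}

\begin{proof}
Put $\mB=\sum t_n\mB_n+\mB^s$ inside the circles, choosing a branch of
$\log w$ in each if needed. Let $Y$ act on $\lambda$ with $\bt$ fixed.
We claim that $D_Y\mB$ continues across the circles to a single
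holomorphic function on their common exterior in $\PP^1$. We check this
term by term.
\begin{itemize}
\item For $n\ne0$, $D_Y\mB_n$ is rational and its poles in $X$ are zeros
of $Q$. In the notation of Lemma \ref{vel} it equals $-D_Y(G_-)$, so it
has no pole at a puncture.
\item We have $D_Y\log w=-R_Y$ in the radial case.
\item Let $\mB^s_{\rm ext}$ be the integral \eqref{Bs} for $w$ outside
the circles. The jump $\mB^s-\mB^s_{\rm ext}=s_j(v)$ is annihilated by
$D_Y$. So $D_Y\mB^s$ continues as $D_Y\mB^s_{\rm ext}$.
\end{itemize}

By Weierstrass division, $\theta\mB=h_j\,\theta F_j+\rho_j$ inside
$C_j$, where $\rho_j$ is a polynomial in $w$ of degree less than $m_j$.
Relation \eqref{hod2} is the system of $N$ equations $\rho=0$. At a
solution of this system, $D_Y\mB=Y\mB-h_jYF_j$ is holomorphic inside the
circles as well. It is therefore independent of $w$. Hence
$\theta(Y\mB)=\theta(h_jYF_j)$, and
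\begin{align}\label{drho}
Y\rho_j\equiv\theta(Y\mB)-h_j\,\theta(YF_j)=(\theta h_j)\,YF_j
\pmod{\theta F_j}.
\end{align}

At $\bt=0$, $\lambda=0$ we have $\mB=s_j$ inside $C_j$. So $\rho=0$, and
$h_j=\theta s_j/\theta f_j$ has a simple zero at $\sigma_j$. Thus
$\theta h_j$ is a unit. The map $Y\mapsto(YF_j\bmod\theta F_j)_j$ is
bijective because the velocities fill $V_Q$. By \eqref{drho} the
implicit function theorem applies and gives $\lambda(\bt)$.

Put $Y_n=\pa_n\lambda$ and $Y_x=\pa_x\lambda$. Differentiating $\rho=0$
with respect to $t_n$ and $x$, we get
$$\xi_n+(\theta h_j)\,Y_nF_j\equiv0,\qquad
1+(\theta h_j)\,Y_xF_j\equiv0\pmod{\theta F_j}.$$
Hence $Y_nF_j\equiv\xi_nY_xF_j$. So $R_n-\xi_nR$ has no poles in $X$,
which is \eqref{lax2}. Also $Y_xF_j$ is a unit, so $\deg R=N$.

For the converse, let $\Lambda$ be the immersed reduction given by
Proposition \ref{suf}, and restrict everything to the $x$-axis. Write
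$D=\pa_x-R\,\theta$. At $x=0$ the function $R$ has a pole of order $m_j$
at $\sigma_j$, so $\pa_xF_j\ne0$ at $(\sigma_j,0)$. Thus $(y,F_j)$ are
local coordinates there, and we can write $x=x_j(y,F_j)$. Put
$$S_j=xy-\int_{y(\sigma_j)}^yx_j(\eta,F_j)\,d\eta.$$
Then
$$dS_j=y\,dx+\mu_j\,dF_j,\hspace{1cm}
\mu_j=-\int_{y(\sigma_j)}^y\frac{\pa x_j}{\pa F_j}(\eta,F_j)\,d\eta.$$
The function $\mu_j|_{x=0}$ has a simple zero at $\sigma_j$. Hence
$s_j=S_j|_{x=0}$ has a zero of order exactly $m_j+2$.

Since $DS_j=y$ and $Dy=-R$, the function $\psi=S_j-xy-s_j(v)$ satisfies
$$D\psi=xR,\hspace{1cm}\psi|_{x=0}=0$$
near $C_j$. For small $x$ this problem has a unique holomorphic solution
on and outside the circles, punctures included, found by integrating
along $D$. So $\psi$ extends holomorphically to the common exterior,
while $S_j-xy$ is holomorphic inside $C_j$. By Cauchy's formula,
$\mB^s-(S_j-xy)$ is independent of $w$. Therefore
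$$x+\theta\mB^s=\theta S_j=\mu_j\,\theta F_j,$$
which is \eqref{hod2} on the $x$-axis. The given solution and the
hodograph solution have the same Cauchy datum, so they coincide.

Finally, let $\delta$ be the difference of two choices of $s$. If each
$\delta_j$ is a function of $f_j$, then $\mB^\delta$ is the same
function of $F_j$ inside $C_j$, and \eqref{hod2} is unchanged.
Conversely, suppose that the two solutions agree. On the $x$-axis
$\theta\mB^\delta$ is divisible by $\theta F_j$, so as above
$D\mB^\delta$ depends only on $x$. Subtracting a function of $x$ from
$\mB^\delta$ gives a first integral, hence a function of $F_j$. At $x=0$
this shows that $\delta_j$ is a function of $f_j$.
\end{proof}

\appendix
\section{Examples}

\subsection{Chordal L\"owner equations and dKP hierarchy}

\subsubsection{Example 1}
Let $L_0=w$, and let $\Gamma$ be the group of rotations of order $N+1$
about $0$. The coordinate $\zeta$ extends to all of $\Sigma_a$ and
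equals $w$, so
$$\Lambda^\Gamma=(w^{N+1}+a_{N-1}w^{N-1}+\ldots+a_0)^{1/(N+1)}.$$
This is the dispersionless Gelfand--Dickey reduction. All $N$ velocities
collide at $a=0$.

\subsubsection{Example 2}
For $0<\alpha<1$ consider
$$L(w,x)=\bigl(w+(1-\alpha)x\bigr)^\alpha(w-\alpha x)^{1-\alpha},\qquad
R=-\frac{\alpha(1-\alpha)x}{w+(1-2\alpha)x}.$$
For $x>0$ it maps the upper half plane onto the complement of a tilted
straight slit. It is a chain of degree one, with $R=0$ at $x=0$. By
Proposition \ref{suf} it is the Cauchy datum of a holomorphic
one-variable solution. In the coordinates $p=w+(1-\alpha)x$ and
$q=w-\alpha x$, a first integral satisfies
$$(1-\alpha)\,p\,\pa_pF=\alpha\,q\,\pa_qF.$$
For irrational $\alpha$, the only solutions holomorphic at the origin
are constants. By Corollary \ref{crit}, this solution lies in no
immersed reduction of any dimension. So Proposition \ref{suf} covers
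solutions that have no welding datum.

\subsection{Radial L\"owner equations and dToda hierarchy}
Near $(c,d)=(1,0)$ put
$$F=c\,(w-w^{-1})-2\log w+d,\hspace{1cm}Q=w^2-2c^{-1}w+1.$$
Then $\theta F=cQ/w$, and the functions
$$\frac{\pa_cF}{\theta F}=\frac{w^2-1}{cQ},\hspace{1cm}
\frac{\pa_dF}{\theta F}=\frac{w}{cQ}$$
form a basis of $V_Q$. The two L\"owner equations with these velocities
are compatible, since they have the common first integral $F$. Their
solution with $\mL=\tilde\mL=w$ at $(1,0)$ is an immersed reduction of
dimension two, with $r=c$. Its welding datum is the deck group, of order
three, of $w-w^{-1}-2\log w$ at $w=1$.

For real $c$ and imaginary $d$ we have
$\tilde\mL(w)=\overline{\mL(1/\bar w)}^{\,-1}$. The two poles lie on the
unit circle for $c>1$, collide at $c=1$, and leave the circle for $c<1$.
At $c=1$ the matrix of the $t_1$-flow is a Jordan block. Proposition
\ref{hodo} gives the solutions that pass through this point with
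$\deg R=2$.

\begin{thebibliography}{99}

\bibitem{ATZ} V.~Akhmedova, T.~Takebe and A.~Zabrodin, \emph{L\"owner
equations and reductions of dispersionless hierarchies},
arXiv:2010.02277.

\bibitem{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko,
\emph{Singularities of differentiable maps}, Vol.~I, Birkh\"auser,
Boston, 1985.

\bibitem{AL} A.~Arsie and P.~Lorenzoni, \emph{Cyclic F-manifolds,
distinguished connections and integrability}, arXiv:2605.25277.

\bibitem{ALPG} A.~Arsie, P.~Lorenzoni, S.~Perletti and K.~van Gemst,
\emph{Gibbons--Tsarev type systems and eventual identities},
arXiv:2605.13505.

\bibitem{CLR} G.~Carlet, P.~Lorenzoni and A.~Raimondo, \emph{Reductions
of the dispersionless 2D Toda hierarchy and their Hamiltonian
structures}, arXiv:0910.1210.

\bibitem{FG} W.~Fischer and H.~Grauert, \emph{Lokal-triviale Familien
kompakter komplexer Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen
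Math.-Phys. Kl. II (1965), 89--94.

\bibitem{GT1} J.~Gibbons and S.~P. Tsarev, \emph{Reductions of the
Benney equations}, Phys. Lett. A \textbf{211} (1996), 19--24.

\bibitem{GT2} J.~Gibbons and S.~P. Tsarev, \emph{Conformal maps and
reductions of the Benney equations}, Phys. Lett. A \textbf{258} (1999),
263--271.

\bibitem{GMM} F.~Guil, M.~Ma\~nas and L.~Mart\'{\i}nez Alonso, \emph{The
Whitham hierarchies: reductions and hodograph solutions}, J. Phys. A
\textbf{36} (2003), 4047--4062.

\bibitem{Kr} I.~M. Krichever, \emph{The $\tau$-function of the universal
Whitham hierarchy, matrix models and topological field theories}, Comm.
Pure Appl. Math. \textbf{47} (1994), 437--475.

\bibitem{Lo} K.~L\"owner, \emph{Untersuchungen \"uber schlichte konforme
Abbildungen des Einheitskreises. I}, Math. Ann. \textbf{89} (1923),
103--121.

\bibitem{Od} A.~Odesskii, \emph{Deformations of complex structures on
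Riemann surfaces and integrable structures of Whitham type hierarchies},
arXiv:1505.07779.

\bibitem{TT1} K.~Takasaki and T.~Takebe, \emph{Integrable hierarchies
and dispersionless limit}, Rev. Math. Phys. \textbf{7} (1995), 743--808.

\bibitem{TT2} K.~Takasaki and T.~Takebe, \emph{L\"owner equations,
Hirota equations and reductions of universal Whitham hierarchy},
arXiv:0808.1444.

\bibitem{TTZ} T.~Takebe, L.-P. Teo and A.~Zabrodin, \emph{L\"owner
equations and dispersionless hierarchies}, J. Phys. A \textbf{39}
(2006), 11479--11501.

\bibitem{Ts} S.~P. Tsarev, \emph{The geometry of Hamiltonian systems of
hydrodynamic type. The generalized hodograph method}, Izv. Akad. Nauk
SSSR Ser. Mat. \textbf{54} (1990), 1048--1068.

\bibitem{YG} L.~Yu and J.~Gibbons, \emph{The initial value problem for
reductions of the Benney equations}, Inverse Problems \textbf{16}
(2000), 605--618.

\end{thebibliography}
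\end{document}
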